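# Barker's conjecture in infinite dimensions, with a dimension-free gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minimal and maximal tensor products of two compact convex sets coincide if and only if one of the sets is a Choquet simplex. This was known in finite dimensions and for state spaces of C\*-algebras. More generally, we determine when the projective tensor product of two convex cones is dense in their injective tensor product. The proof is elementary and gives two estimates that are new even in finite dimensions. First, any two non-classical cones violate the CHSH inequality by a universal amount, for a suitable choice of units. Second, a natural measure of non-classicality jumps from $1$ to the sharp value $\sqrt2$.

## 1. Introduction

### The problem and previous results

All vector spaces are real. Let $E_+\subseteq E$ and $F_+\subseteq F$ be convex cones. The *projective cone* $E_+\otimes^\pi F_+$ is generated by the tensors $x\otimes y$ with $x\in E_+$ and $y\in F_+$. The *injective cone* $E_+\otimes^\varepsilon F_+$ consists of the tensors on which all products of positive functionals are nonnegative. A bilinear form is *positive* if it is nonnegative on $E_+\times F_+$. We identify bilinear forms with functionals on $E\otimes F$.

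For a nonempty compact convex subset $K$ of a Hausdorff locally convex space, let $A(K)$ be the space of continuous affine functions on $K$. The maximal tensor product $K_1\otimes_{\max}K_2$ is the set of positive bilinear forms $\omega$ on $A(K_1)\times A(K_2)$ with $\omega(1,1)=1$. The minimal tensor product $K_1\otimes_{\min}K_2$ is the pointwise closed convex hull of the product states.

The best previous results on when these products agree are the following.

* Namioka and Phelps [NP] proved that $K_1\otimes_{\min}K_2=K_1\otimes_{\max}K_2$ if $K_1$ is a Choquet simplex. They proved the converse when $K_2$ is a square.
* Barker [Ba] conjectured that, for closed, proper, generating cones in finite dimensions, the projective and injective cones agree only if one factor is a simplex cone. Van Dobben de Bruyn [D] proved this when the factor of larger dimension is smooth or strictly convex. He also proved it for all combinations of polyhedral, Lorentz and positive semidefinite cones.
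* Aubrun, Lami, Palazuelos and Plávala [ALPP] proved the finite-dimensional conjecture in full. They note that most of their tools are inherently finite-dimensional.
* Musat and Rørdam [MR] proved the infinite-dimensional conjecture when both $K_i$ are state spaces of unital C\*-algebras. They record the general case as open. It is also posed in [D, Chapter 8].
* A dimension-free gap between the two products is known for finite-dimensional cones with centrally symmetric bases [ALP, Result 4], [ALPSW].

### New results

**Theorem A.** *For compact convex sets $K_1,K_2$, the following are equivalent:*

1. *$K_1$ or $K_2$ is a Choquet simplex;*
2. *$K_1\otimes_{\min}K_2=K_1\otimes_{\max}K_2$;*
3. *$K_1\otimes_{\min}K_2$ is a face of $K_1\otimes_{\max}K_2$.*

The equivalence of (1) and (2) is Barker's conjecture as stated in [MR]. Condition (3) comes from a question in [NP], and its equivalence with (2) is anticipated in [MR, §2].

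Our argument needs neither order units nor completeness. A *system* is a vector space $E$ together with:

* a convex cone $E_+$ that is *generating*, meaning $E=E_+-E_+$;
* a convex cone $P_E$ of positive linear functionals that is *hereditary*, meaning that a linear functional $g$ with $0\le g\le f\in P_E$ belongs to $P_E$.

Here functionals are ordered by their values on $E_+$. For systems, the injective cone is defined using the functionals in $P_E$ and $P_F$. Put $L_E=P_E-P_E$. We call $E$ *classical* if $L_E$ is a vector lattice.

The basic example, and our default, is to let $P_E$ consist of all positive functionals. Then $A(K)$ is classical exactly when $K$ is a Choquet simplex. A closed, proper, generating cone in finite dimensions is classical exactly when it is a simplex cone. Other choices of $P_E$ include the continuous positive functionals on a locally convex lattice and the normal positive functionals on a von Neumann algebra.

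**Theorem B.** *Let $E,F$ be systems. Let $G\supseteq L_E\otimes L_F$ be a vector space of bilinear forms such that every positive $\omega\in G$ satisfies $\omega(\cdot,y)\in P_E$ and $\omega(x,\cdot)\in P_F$ for $x\in E_+$, $y\in F_+$. Give $E\otimes F$ the weak topology induced by $G$. Then*
$$\overline{E_+\otimes^\pi F_+}=E_+\otimes^\varepsilon F_+\quad\Longleftrightarrow\quad E\text{ or }F\text{ is classical}.$$

When $P_E$ and $P_F$ are the dual cones for given dual pairs, every "reasonable dual" in the sense of [D] is an admissible $G$. Section 8 gives consequences for Banach spaces and operator systems, and removes the assumption that the cones are generating when algebraic duals are used.

The hard direction of both theorems follows from a uniform estimate. We write $x\ge\pm v$ if both inequalities hold. Several $\pm$ signs in such a condition are independent.

**Theorem C.** *Let $E,F$ be non-classical systems. There exist $c\ge\pm X_0,\pm X_1$ in $E$, $c'\ge\pm Y_0,\pm Y_1$ in $F$, and a positive form $\omega\in L_E\otimes L_F$ of rank at most $3$, such that*
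$$\omega(c\otimes c')=1,\qquad \omega(\mathcal B)>2.001,$$
*where*
$$\mathcal B=X_0\otimes Y_0+X_0\otimes Y_1+X_1\otimes Y_0-X_1\otimes Y_1 .$$

By contrast, for $f\in P_E$ and $f'\in P_F$ we have the CHSH inequality [CHSH]:
$$(f\otimes f')(\mathcal B)\le \big(|f(X_0+X_1)|+|f(X_0-X_1)|\big)f'(c')\le 2f(c)f'(c').$$
Theorem C therefore gives
$$2\,c\otimes c'-\mathcal B\in E_+\otimes^\varepsilon F_+,\qquad \omega(2\,c\otimes c'-\mathcal B)<-0.001. \tag{1}$$

The last theorem concerns a single system. If $P_E\neq\{0\}$, define
$$\tau(E)=\sup\{g(a)+k(b):\ c\ge\pm a\pm b,\ \ u\in P_E,\ \ u\ge\pm g,\ \ u\ge\pm k,\ \ u(c)=1\}.$$

**Theorem D.** *If $E$ is classical, then $\tau(E)=1$. Otherwise $\tau(E)\ge\sqrt2$. Equality holds for the cone of real positive semidefinite $n\times n$ matrices, $n\ge2$.*

The triples $(u,g,k)$ above describe positive bilinear forms on $E\times A([-1,1]^2)$. Thus Theorem D is a sharp quantitative form of the Namioka–Phelps theorem on the square. To my knowledge, Theorems C and D are new in finite dimensions too. The proof also answers the request in [D, Chapter 8] for a proof of the theorem of [ALPP] without computer algebra.

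### Method

The idea of combining CHSH with a square whose corners have been removed comes from [ALPP]. A related case distinction, for normed spaces, appears in [ALPSW].

Two steps are new. Lemma 3 amplifies any failure of the lattice property to one of universal size, which gives Theorem D. Proposition 5 shows that if $\tau(E)$ is close to $\sqrt2$, then the corners of the square can be cut off by a fixed amount. Apart from Hahn–Banach, both steps use only real functions of one variable.

## 2. Seminorms

Fix a system $E$, and write $P=P_E$ and $L=L_E$. By heredity, every positive element of $L$ lies in $P$. Also, $f\ge\pm k$ with $f\in P$ implies $k\in L$.

For $f\in P$ put
$$N_f(v)=\inf\{f(x):x\ge\pm v\}.$$
Since $E_+$ is generating, $N_f$ is a finite seminorm. As a function of $f$, it is monotone, positively homogeneous and superadditive: $N_{p+q}\ge N_p+N_q$.

**Lemma 1.** *A linear functional $k$ satisfies $|k(v)|\le N_f(v)$ for all $v$ if and only if $f\ge\pm k$. Consequently,*
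$$N_f(v)=\max\{k(v):f\ge\pm k\}.$$

*Proof.* For $v\in E_+$ we have $N_f(v)=f(v)$, which gives one direction. Conversely, if $f\ge\pm k$ and $x\ge\pm v$, then
$$2\big(f(x)-k(v)\big)=(f+k)(x-v)+(f-k)(x+v)\ge0 .$$
The same holds with $-v$ in place of $v$. The final formula follows from Hahn–Banach. ∎

**Lemma 2.** *If $N_{p+q}=N_p+N_q$ for all $p,q\in P$, then $E$ is classical.*

*Proof.* By Lemma 1, the order interval $[-p,p]$ is convex and compact for pointwise convergence, with support function $N_p$. The hypothesis therefore gives $[-p-q,p+q]=[-p,p]+[-q,q]$, or equivalently $[0,p+q]=[0,p]+[0,q]$.

Let $f,g\in L$, and let $\mathcal D\subseteq L$ be the nonempty set of their common lower bounds. If $h_1,h_2\in\mathcal D$, then
$$0\le f-h_1\le(f-h_2)+(g-h_1).$$
So $f-h_1=r+s$ with $0\le r\le f-h_2$ and $0\le s\le g-h_1$. The functional $h_1+s=f-r$ lies in $\mathcal D$ and dominates $h_1$ and $h_2$. Thus $\mathcal D$ is upward directed.

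It follows that $m(x)=\sup_{h\in\mathcal D}h(x)$ is finite, additive and positively homogeneous on $E_+$. Its linear extension satisfies $h\le m\le f,g$ for all $h\in\mathcal D$. Heredity gives $m\in L$, so $m=f\wedge g$. ∎

## 3. Amplification

Given $f_1,f_2\in P$ and $s\in\mathbb R$, write
$$u_s=e^sf_1+e^{-s}f_2,\qquad \|v\|_s=N_{u_s}(v).$$
By monotonicity,
$$\|v\|_s\le e^{|s-s'|}\|v\|_{s'}.\tag{2}$$

If $N_f$ were additive in $f$, we would have $\|v\|_s+\|v\|_{-s}=2\cosh(s)\|v\|_0$. Every non-classical system is far from satisfying this identity.

**Lemma 3.** *Let $E$ be non-classical, and let $R,\varepsilon>0$. There exist $f_1,f_2\in P$ and $d\in E$ such that*
$$\|d\|_0=1,\qquad \|d\|_s\le1+\varepsilon\quad\text{for all }|s|\le R.$$

*Proof.* **Step 1: a second difference.** By Lemma 2, there are $p,q\in P$ and $v\in E$ with $N_{p+q}(v)>N_p(v)+N_q(v)$. For $|t|\le1$ put
$$h_t=(1+t)p+(1-t)q,\qquad \varphi(t)=N_{h_t}(v).$$
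Then $0\le\varphi\le M:=2\varphi(0)$ and $2\varphi(0)>\varphi(1)+\varphi(-1)$. As an infimum of affine functions, $\varphi$ is upper semicontinuous. We can therefore fix $r\in(0,1)$ with
$$\Delta:=2\varphi(0)-\varphi(r)-\varphi(-r)>0.$$

Let $n$ be a large integer and put $\delta=r/n$. We have
$$\Delta=\sum_{|j|<n}(n-|j|)\big(2\varphi(j\delta)-\varphi(j\delta-\delta)-\varphi(j\delta+\delta)\big).$$
The weights sum to $n^2\le\delta^{-2}$. So some $t=j\delta$, with $|t|<r$, satisfies
$$2\varphi(t)-\varphi(t-\delta)-\varphi(t+\delta)\ge\Delta\delta^2 .$$
Choose $x,y\ge\pm v$ such that
$$h_{t-\delta}(x)+h_{t+\delta}(y)\le2\varphi(t)-\tfrac12\Delta\delta^2. \tag{3}$$

**Step 2: comparable values at distant points.** Put
$$m=\frac{x+y}2,\qquad d=\frac{x-y}2,\qquad \ell=p-q,\qquad \xi=h_t(m)-\varphi(t)\ge0.$$
By Lemma 1, there is $k$ with $h_t\ge\pm k$ and $k(v)=\varphi(t)$. Define
$$f_1=\frac{h_t+k}2,\qquad f_2=\frac{h_t-k}2,\qquad \psi(s)=\|d\|_s .$$

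The left side of (3) equals $2h_t(m)-2\delta\ell(d)$. Hence $\ell(d)\ge\xi/\delta+\Delta\delta/4$. Since $f_1+f_2=h_t\ge\pm(1-r)\ell$, Lemma 1 gives
$$\psi(0)\ge(1-r)\Big(\frac\xi\delta+\frac{\Delta\delta}4\Big)>0. \tag{4}$$

Next, $m-v\ge\pm d$ and $m+v\ge\pm d$, because $x,y\ge\pm v$. Moreover,
$$f_1(m-v)+f_2(m+v)=\xi,\qquad f_1(m+v)+f_2(m-v)=\xi+2\varphi(t),$$
and all four terms on the left are nonnegative. Put $S=\log(1/\delta)$. Using $m-v$ to bound $\psi(S)$ and $m+v$ to bound $\psi(-S)$, we get
$$\psi(\pm S)\le\frac\xi\delta+\delta(\xi+2M)\le\frac{2\xi}\delta+2M\delta .$$
Together with (4), this yields
$$\psi(\pm S)\le C\psi(0),\qquad C=\frac{\max(2,\,8M/\Delta)}{1-r}. \tag{5}$$
The constant $C$ does not depend on $n$, whereas $S\to\infty$ as $n\to\infty$.

**Step 3: recentring.** Fix $\kappa>0$ with $e^{\kappa R}\le1+\varepsilon$. Take $n$ so large that $S>R$ and $Ce^Re^{-\kappa(S-R)}<1$. By (2), $\psi$ is continuous. Let $s_0$ maximize $e^{-\kappa|s|}\psi(s)$ on $[-S,S]$.

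If $|s_0|>S-R$, then (2) and (5) give
$$\psi(0)\le e^{-\kappa|s_0|}\psi(s_0)\le e^{-\kappa(S-R)}e^RC\psi(0)<\psi(0),$$
which is impossible. So for $|s|\le R$ we have $s_0+s\in[-S,S]$, and maximality gives
$$\psi(s_0+s)\le e^{\kappa|s|}\psi(s_0)\le(1+\varepsilon)\psi(s_0).$$
Replace $(f_1,f_2,d)$ by $(e^{s_0}f_1,\ e^{-s_0}f_2,\ d/\psi(s_0))$. ∎

## 4. Configurations and the proof of Theorem D

Let $0\le\eta\le1$. An *$\eta$-configuration* consists of vectors $c,a,b\in E$ and functionals $u\in P$, $g,k\in L$ such that $u(c)=1$, $c\ge\pm a\pm b$, and
$$u\ge\pm g,\qquad u\ge\pm k,\qquad (2-\eta)u\ge\pm g\pm k. \tag{6}$$
Its *value* is $g(a)+k(b)$.

For $\eta=0$ the last condition in (6) is redundant, so $\tau(E)$ is the supremum of the values of $0$-configurations. Even without the normalization $u(c)=1$, Lemma 1 gives $g(a)+k(b)\le2u(c)$. In particular $\tau(E)\le2$.

For $t>1$ put
$$\lambda(t)=\sqrt{t^2-1},\qquad \sigma(t)=\tfrac12\log\frac{t+1}{t-1}.$$
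Then $\lambda(t)e^{\sigma(t)}=t+1$ and $\lambda(t)e^{-\sigma(t)}=t-1$.

**Lemma 4.** *Let $f_1,f_2\in P$, and put $u=f_1+f_2$ and $g=f_1-f_2$. Suppose that $k$ satisfies (6), and that for some $v\in E$ and $t>1$,*
$$2k(v)>\lambda(t)\big(\|v\|_{-\sigma(t)}+\|v\|_{\sigma(t)}\big).$$
*Then $E$ has an $\eta$-configuration of value greater than $t$.*

*Proof.* We have $\lambda(t)u_{-\sigma(t)}=tu-g$ and $\lambda(t)u_{\sigma(t)}=tu+g$. So there are $x,y\ge\pm v$ with
$$2k(v)>(tu-g)(x)+(tu+g)(y).$$
Put $c=(x+y)/2$, $a=(x-y)/2$ and $b=v$. Then $c\ge\pm a\pm b$, and
$$t\,u(c)<g(a)+k(b)\le2u(c).$$
This forces $u(c)>0$. Divide $c,a,b$ by $u(c)$. ∎

*Proof of Theorem D.* Let $E$ be non-classical and let $1<t<\sqrt2$, so that $\lambda(t)<1$. Apply Lemma 3 with $R=\sigma(t)$ and with $\varepsilon$ so small that $\lambda(t)(1+\varepsilon)<1$. Choose $k$ with $u_0\ge\pm k$ and $k(d)=1$. Lemma 4, with $\eta=0$ and $v=d$, gives $\tau(E)>t$. Hence $\tau(E)\ge\sqrt2$.

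If $E$ is classical, the lattice operations of $L$ give, for every $0$-configuration,
$$g(a)+k(b)=\tfrac12\big[(g+k)(a+b)+(g-k)(a-b)\big]\le\tfrac12\big(|g+k|+|g-k|\big)(c)=(|g|\vee|k|)(c)\le1 .$$
The value $1$ is attained with $a=c$, $g=u$, $b=0$ and $k=0$.

Finally, the positive semidefinite cone is non-classical for $n\ge2$, and Tsirelson's argument [T] gives the upper bound. Identify functionals with symmetric matrices by the trace pairing. Write
$$g=u^{1/2}Uu^{1/2},\quad k=u^{1/2}Vu^{1/2},\quad a+b=c^{1/2}Z_0c^{1/2},\quad a-b=c^{1/2}Z_1c^{1/2},$$
with symmetric contractions $U,V,Z_0,Z_1$. The matrix $W=u^{1/2}c^{1/2}$ has Hilbert–Schmidt norm $1$. By Cauchy–Schwarz and the parallelogram law,
$$\begin{aligned}2\big(g(a)+k(b)\big)&=\langle UW,WZ_0+WZ_1\rangle+\langle VW,WZ_0-WZ_1\rangle\\&\le\|WZ_0+WZ_1\|_{\rm HS}+\|WZ_0-WZ_1\|_{\rm HS}\le2\sqrt2 .\qquad∎\end{aligned}$$

## 5. Cutting off the corners

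**Proposition 5.** *Let $E$ be non-classical, and suppose that $\gamma:=\tau(E)^2-2<\frac12$. For every $\theta$ with $1<\theta<\sqrt{2-2\gamma}$, the system $E$ has a $\frac1{15}$-configuration of value greater than $\theta$.*

*Proof.* By Theorem D, $\gamma\ge0$. Write $\tau=\tau(E)$, $\sigma=\sigma(\tau)$ and $\lambda=\lambda(\tau)=\sqrt{1+\gamma}$. Since $\lambda(\theta)^2<1-2\gamma\le(1-\gamma)^2$, we can fix $\varepsilon>0$ with
$$\lambda(\theta)(1+\varepsilon)<1-\gamma-\varepsilon. \tag{7}$$
Take $f_1,f_2,d$ from Lemma 3 with this $\varepsilon$ and $R=\max(3\sigma,\sigma(\theta))$. Put $u=f_1+f_2$ and $g=f_1-f_2$.

**Step 1: approximate convexity.** For all $v\in E$ and $s\in\mathbb R$,
$$2\|v\|_s\le\lambda\big(\|v\|_{s-\sigma}+\|v\|_{s+\sigma}\big). \tag{8}$$
Indeed, suppose this fails. Choose $k$ with $u_s\ge\pm k$ and $k(v)=\|v\|_s$. Lemma 4, applied to $e^sf_1$ and $e^{-s}f_2$, then gives a $0$-configuration of value greater than $\tau$, a contradiction.

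Using (8) at $s=\sigma$ and then at $s=2\sigma$, we obtain
$$\|v\|_0\ge\frac2\lambda\|v\|_\sigma-\|v\|_{2\sigma}\ge\alpha\|v\|_\sigma-\beta\|v\|_{3\sigma},\qquad \alpha=\frac2\lambda-\frac\lambda2>0,\quad \beta=\frac\lambda2. \tag{9}$$

**Step 2: functionals with two bounds.** Put $w_+=\alpha u_\sigma+\beta u_{3\sigma}\in P$. If $d=v+v'$, then (9), the triangle inequality and superadditivity give
$$\|v\|_0\ge\alpha\|d\|_\sigma-\beta\|d\|_{3\sigma}-\big(\alpha\|v'\|_\sigma+\beta\|v'\|_{3\sigma}\big)\ge\alpha\|d\|_\sigma-\beta(1+\varepsilon)-N_{w_+}(v').$$
The seminorm
$$Q(z)=\inf\{\|v\|_0+N_{w_+}(v'):z=v+v'\}$$
is dominated by both $N_u$ and $N_{w_+}$, and we have just bounded $Q(d)$ from below. Hahn–Banach and Lemma 1 therefore give a functional $k_+$ with
$$u\ge\pm k_+,\qquad w_+\ge\pm k_+,\qquad k_+(d)\ge\alpha\|d\|_\sigma-\beta(1+\varepsilon).$$
Symmetrically, for $w_-=\alpha u_{-\sigma}+\beta u_{-3\sigma}$ there is $k_-$ with
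$$u\ge\pm k_-,\qquad w_-\ge\pm k_-,\qquad k_-(d)\ge\alpha\|d\|_{-\sigma}-\beta(1+\varepsilon).$$
Choose also $k_0$ with $u\ge\pm k_0$ and $k_0(d)=1$, and set
$$k=\tfrac15(3k_0+k_++k_-).$$

**Step 3: condition (6).** Clearly $u\ge\pm g$ and $u\ge\pm k$. From $\lambda e^\sigma=\tau+1$ and $\lambda e^{-\sigma}=\tau-1$ we compute
$$w_+=\frac{\tau+3}{\tau-1}f_1+\frac{3-\tau}{\tau+1}f_2 .$$
Both coefficients decrease in $\tau$. At $\tau=\sqrt2$ they equal $4\sqrt2+5<\frac{32}3$ and $4\sqrt2-5<\frac23$. Hence
$$\pm k\le\tfrac15(4u+w_+)\le\tfrac{44}{15}f_1+\tfrac{14}{15}f_2=\tfrac{29}{15}u+g .$$
Using $w_-$ instead gives $\pm k\le\frac{29}{15}u-g$. Thus (6) holds with $\eta=\frac1{15}$.

**Step 4: the value.** By (8), $\|d\|_\sigma+\|d\|_{-\sigma}\ge2/\lambda$. Since $\lambda^{-2}\ge1-\gamma$ and $\lambda\le1+\gamma/2$,
$$k(d)\ge\frac15\Big(3+\frac{2\alpha}\lambda-2\beta(1+\varepsilon)\Big)=\frac15\Big(2+\frac4{\lambda^2}-\lambda-\lambda\varepsilon\Big)\ge1-\gamma-\varepsilon .$$
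By (7) and the choice of $R$,
$$2k(d)>\lambda(\theta)\big(\|d\|_{-\sigma(\theta)}+\|d\|_{\sigma(\theta)}\big).$$
Lemma 4 completes the proof. ∎

## 6. Proof of Theorem C

**Lemma 6.** *Suppose that $E$ and $F$ have $\eta$-configurations of values $\theta$ and $\theta'$, and let $t<2\theta\theta'/(2-\eta^2)$. Then the conclusion of Theorem C holds with $t$ in place of $2.001$.*

*Proof.* Denote the configurations by $(c,a,b;u,g,k)$ and $(c',a',b';u',g',k')$. Put
$$\omega=(2-\eta^2)\,u\otimes u'+g\otimes g'+g\otimes k'+k\otimes g'-k\otimes k' .$$

We first show that $\omega$ is positive. By (6) and homogeneity, it suffices to prove
$$|p(p'+q')+q(p'-q')|\le2-\eta^2$$
for $(p,q)$ and $(p',q')$ in the octagon $\{|p|\le1,\ |q|\le1,\ |p|+|q|\le2-\eta\}$. Let $M=\max(|p'|,|q'|)$ and $m=\min(|p'|,|q'|)$. The numbers $|p'+q'|$ and $|p'-q'|$ are $M+m$ and $M-m$ in some order. So the left side is at most
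$$(M+m)+(1-\eta)(M-m)=(2-2\eta)M+\eta(M+m)\le(2-2\eta)+\eta(2-\eta)=2-\eta^2 .$$

Now put $X_0=a+b$, $X_1=a-b$, $Y_0=a'+b'$ and $Y_1=a'-b'$. Then $c\ge\pm X_i$, $c'\ge\pm Y_j$, and
$$\mathcal B=2(a\otimes a'+a\otimes b'+b\otimes a'-b\otimes b').$$

Multiply the four pairs $(a,g)$, $(b,k)$, $(a',g')$, $(b',k')$ by four independent uniform random signs. This preserves the configuration conditions and the values. For the resulting $\omega$ and $\mathcal B$, all cross terms have mean zero, so
$$\mathbb E\,\omega(c\otimes c')=2-\eta^2,\qquad \mathbb E\,\omega(\mathcal B)=2\big(g(a)+k(b)\big)\big(g'(a')+k'(b')\big)=2\theta\theta'.$$
Some choice of signs therefore gives $\omega(\mathcal B)>t\,\omega(c\otimes c')$.

Positivity of $\omega$ and Lemma 1 give $|\omega(X_i\otimes Y_j)|\le\omega(c\otimes c')$. So the strict inequality forces $\omega(c\otimes c')>0$, and we can normalize $\omega$. ∎

*Proof of Theorem C.* Put $\gamma=\tau(E)^2-2$ and $\gamma'=\tau(F)^2-2$. Both are nonnegative by Theorem D.

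If $\gamma+\gamma'\ge\frac1{400}$, then
$$\tau(E)^2\tau(F)^2\ge4+2(\gamma+\gamma')\ge4.005>2.001^2 .$$
So there are $0$-configurations with $\theta\theta'>2.001$, and Lemma 6 applies.

If $\gamma+\gamma'<\frac1{400}$, then
$$(2-2\gamma)(2-2\gamma')>3.99>1.997^2 .$$
Proposition 5 gives $\frac1{15}$-configurations with $\theta\theta'>1.997$. Since
$$\frac{2\theta\theta'}{2-1/225}>\frac{450}{449}\cdot1.997>2.001,$$
Lemma 6 applies again. ∎

## 7. Proofs of Theorems B and A

*Proof of Theorem B.* By Hahn–Banach, the closure of the projective cone consists of those $z$ with $\omega(z)\ge0$ for every positive $\omega\in G$. In particular, it is contained in the injective cone. If neither system is classical, (1) shows that the inclusion is strict.

The converse is due to [NP] for order unit spaces and to [Bi] for locally convex lattices. We give a proof in our setting. Suppose that $E$ is classical, that $\omega\in G$ is positive, and that $z=\sum_{i=1}^nx_i\otimes y_i$ lies in the injective cone. We must show that $\omega(z)\ge0$.

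The lattice $L_E$ is Dedekind complete. Indeed, as in the proof of Lemma 2, an upward directed set that is bounded above has a supremum, computed pointwise on $E_+$.

Define the positive map $T:F\to L_E$ by $Tw=\omega(\cdot,w)$. Choose $x\ge\pm x_i$ and $y\ge\pm y_i$ for all $i$. Put $h=Ty$, so that $|Ty_i|\le h$.

Let $\varepsilon>0$. Freudenthal's spectral theorem [Z] gives pairwise disjoint $h_1,\dots,h_m\ge0$ with sum $h$, and scalars $r_{ij}$, such that
$$\Big|Ty_i-\sum_jr_{ij}h_j\Big|\le\varepsilon h\qquad(1\le i\le n). \tag{10}$$
Let $\Pi_j$ be the projection onto the band generated by $h_j$, and put $g_j(w)=(\Pi_jTw)(x)$. Then $0\le g_j\le\omega(x,\cdot)$, so $g_j\in P_F$. Applying $\Pi_j$ to (10) and evaluating at $x$ gives
$$|g_j(y_i)-r_{ij}h_j(x)|\le\varepsilon h_j(x).$$
Since $|h_j(x_i)|\le h_j(x)$, it follows that
$$0\le(h_j\otimes g_j)(z)\le h_j(x)\Big(\sum_ir_{ij}h_j(x_i)+n\varepsilon h_j(x)\Big).$$
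Hence $\sum_ir_{ij}h_j(x_i)\ge-n\varepsilon h_j(x)$. This also holds when $h_j(x)=0$, since then every $h_j(x_i)$ vanishes. By (10) and Lemma 1,
$$\omega(z)=\sum_i(Ty_i)(x_i)\ge\sum_{i,j}r_{ij}h_j(x_i)-n\varepsilon h(x)\ge-2n\varepsilon h(x).$$
Let $\varepsilon\to0$. ∎

*Proof of Theorem A.* The implication (1)⇒(2) is the theorem of [NP] quoted in the introduction, and (2)⇒(3) is trivial.

Suppose that neither set is a simplex. Apply Theorem C to $A(K_1)$ and $A(K_2)$. The form $\omega$ is positive and nonzero, so we may rescale it to have $\omega(1,1)=1$. Then $\omega\in K_1\otimes_{\max}K_2$. It is negative on the tensor $2\,c\otimes c'-\mathcal B$, on which every product state is nonnegative. So $\omega\notin K_1\otimes_{\min}K_2$.

On the other hand, $\omega$ is a finite linear combination of product states. Hence $\omega=(1+r)\rho_1-r\rho_2$ for some $r>0$ and $\rho_1,\rho_2\in K_1\otimes_{\min}K_2$. Then $\rho_1$ is a proper convex combination of $\omega$ and $\rho_2$, so $K_1\otimes_{\min}K_2$ is not a face. ∎

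## 8. Consequences

**Corollary 7.** *Let $E,F$ be Banach spaces with closed, generating, normal cones, and give $E\otimes F$ any reasonable crossnorm. The projective cone is dense in the injective cone if and only if $E$ or $F$ has the Riesz decomposition property.*

*Proof.* On such a space, the positive functionals are continuous and span the dual. By the Riesz–Andô theorem, the dual is a lattice if and only if the space has the Riesz decomposition property [An], [AT]. Apply Theorem B with $G$ the normed dual of $E\otimes F$. Weak and norm closures of convex sets agree. ∎

**Corollary 8.** *Let $V$ be an Archimedean order unit space and let $n\ge2$. The minimal and maximal operator system structures on $V$ have the same cone at level $n$ if and only if the state space of $V$ is a Choquet simplex.*

*Proof.* By [PTT], the two cones are the injective cone and the Archimedeanization of the projective cone, formed from $V_+$ and the complex positive semidefinite $n\times n$ matrices. The Archimedeanization is the set on which all positive bilinear forms are nonnegative. The matrix cone is non-classical, so Theorem B applies with $G$ the space of all bilinear forms. ∎

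For algebraic duals, and in particular in finite dimensions, we can drop every assumption on the cones.

**Corollary 9.** *Let $E_+\subseteq E$ and $F_+\subseteq F$ be arbitrary convex cones. Use the full algebraic duals of $E$, $F$ and $E\otimes F$. Let $E_1$ and $F_1$ be the common kernels of the positive functionals on $E$ and on $F$. The projective cone is weakly dense in the injective cone if and only if all of the following hold:*

1. *$E_1=0$ or $F_+$ is generating;*
2. *$F_1=0$ or $E_+$ is generating;*
3. *one of the systems $\operatorname{span}E_+$ and $\operatorname{span}F_+$ is classical.*

*Proof.* Every functional vanishing on $\operatorname{span}E_+$ is positive, so $E_1\subseteq\operatorname{span}E_+$. Write $\operatorname{span}E_+=E_1\oplus E_2$ and $E=E_1\oplus E_2\oplus E_3$. Let $C$ be the projection of $E_+$ to $E_2$, which is a generating cone in $E_2$. Define $F_2$, $F_3$ and $D$ in the same way.

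A functional on $E$ is positive exactly when it vanishes on $E_1$ and is nonnegative on $C$. These functionals separate the points of $E_2$. A bilinear form is positive exactly when it is nonnegative on $C\times D$ and vanishes on $E_1\times(F_1\oplus F_2)$ and $(E_1\oplus E_2)\times F_1$.

Writing $z_{ij}\in E_i\otimes F_j$ for the components of $z$, we obtain
$$E_+\otimes^\varepsilon F_+=\{z:\ z_{22}\in C\otimes^\varepsilon D,\ \ z_{23}=z_{32}=z_{33}=0\},$$
$$\overline{E_+\otimes^\pi F_+}=\{z:\ z_{22}\in\overline{C\otimes^\pi D},\ \ z_{23}=z_{32}=z_{33}=z_{13}=z_{31}=0\}.$$
These sets agree exactly when $E_1\otimes F_3=0$, $E_3\otimes F_1=0$ and $\overline{C\otimes^\pi D}=C\otimes^\varepsilon D$. By Theorem B, the last equality is equivalent to condition 3. ∎

**Remarks.**

(a) The constant $2.001$ has not been optimized, and I do not know the best one. It is at most $2\sqrt2$. Indeed, data as in Theorem C give a $0$-configuration of value $\omega(\mathcal B)/2$, with $u=\omega(\cdot,c')$, $g=\omega(\cdot,Y_0)$, $k=\omega(\cdot,Y_1)$, $a=(X_0+X_1)/2$ and $b=(X_0-X_1)/2$. So $\omega(\mathcal B)\le2\tau(E)$, and the equality case of Theorem D applies.

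(b) The elements $c,c'$ in Theorem C cannot be prescribed. Let $T$ be a triangle containing $0$, and let $T\subseteq K\subseteq(1+\varepsilon)T$. Each $X\in A(K)$ with $|X|\le1$ is within $2\varepsilon$ of $X(\cdot/(1+\varepsilon))$, which is bounded by $1$ on the simplex $(1+\varepsilon)T$. Hence for $E=A(K)$ and $c=1$, the CHSH value is at most $2+8\varepsilon$.
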